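\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pta}{\partial_t^\alpha}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title[Time-Fractional Cahn--Hilliard Equation: A Short Proof]{Time-Fractional Cahn--Hilliard Equation:\\ A Short Proof of Well-Posedness and of Existence for Degenerate Mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

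\begin{abstract}
In this paper, we give a short proof of the theorems of Fritz, Rajendran and Wohlmuth on weak solutions of the time-fractional Cahn--Hilliard equation, for both positive and degenerate mobilities. We discretize the Volterra form of the equation in time and freeze the mobility, so that each step is a minimization problem. The energy and entropy estimates follow from Jensen's inequality, and compactness follows from the Arzel\`a--Ascoli theorem. In the degenerate case, we regularize the mobility and the potential together, in such a way that the lower-order coefficient of the flux changes only by a constant. The argument needs no fractional differential equations, no regularized kernels, no Aubin--Lions lemma and no fixed point theorem. It also shows that the solutions are H\"older continuous in time for every fractional order.
\end{abstract}

\maketitle

\section{Introduction}

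The Cahn--Hilliard equation \cite{CH} models the separation of a binary mixture into its phases. If the mass flux remembers its past through a power law, the time derivative becomes a Caputo derivative of order $\alpha\in(0,1)$, see, e.g., \cite{FRW,TYZ}. The usual energy method is then obstructed by the lack of a chain rule. In fact, a semiconvex energy need not decrease along its time-fractional gradient flow \cite{Fritz}.

Weak solutions were constructed by Fritz, Rajendran and Wohlmuth \cite{FRW}. They obtain existence for positive mobilities, with uniqueness and continuous dependence for constant ones \cite[Theorem 1]{FRW}, and existence for degenerate mobilities and singular potentials \cite[Theorem 3]{FRW}. Their proof starts from a Galerkin system, which is solved by the theory of fractional differential equations. The estimates rest on a fractional chain inequality, proved with Yosida approximations of the kernel, positivity of resolvent kernels and an identity for nonlinear Volterra operators. The limits are taken with a fractional Aubin--Lions lemma.

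Time-fractional gradient flows in a fixed Hilbert space are treated in \cite{Akagi,AN,FKW,LL19,LS}. This setting corresponds to a constant mobility. Time discretizations have been used for fractional porous medium equations in \cite{BGI,Daus}, and for the Allen--Cahn equation with a positive state-dependent mobility in \cite{JK}. For the Cahn--Hilliard equation with variable mobility, we know of no proof other than that of \cite{FRW}.

We prove both theorems by an elementary argument with three ingredients.
\begin{enumerate}[label=(\roman*)]
\item We look for $\phi=\phi_0+g_\alpha*F$, where $g_\alpha$ is the Abel kernel and $F$ is a step function. At each node, $\phi$ is a convex combination of its earlier values plus a multiple of $F$. Hence Jensen's inequality gives the estimates, and there is no discrete Caputo derivative whose consistency has to be checked.
\item The energy estimate controls the dissipation with the singular weight $g_\alpha$. Keeping this weight makes the approximations equicontinuous, so the Arzel\`a--Ascoli theorem applies.
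\item For a degenerate mobility $m$ and a singular potential $\Psi$, we take $m_\delta=m+\delta$ and define $\Psi_\delta$ by $m_\delta\Psi_\delta''=m\Psi''+\delta$. The nonlinearities in the flux then do not depend on $\delta$, up to terms of order $\delta$.
\end{enumerate}

Several of these ideas have earlier sources. The closest works are those of Li and Liu \cite{LL19} and of Li and Salgado \cite{LS}, from which we take the discretization in (i) and its convexity property. The underlying sign condition is a theorem of Kaluza \cite{Kaluza}. The weighted norm in (ii) and H\"older estimates derived from it appear in \cite{LS}, see also \cite{LL18}. Freezing the mobility is common in numerical analysis, e.g., in \cite{BBG}. The entropy method and the flux formulation go back to Bernis and Friedman \cite{BF} and Elliott and Garcke \cite{EG}, and a primitive of $m\Psi''$ is used as a pressure in \cite{LMS}. Our contribution is to combine these ideas for a state-dependent mobility, with the regularization (iii). Apart from the standard facts listed in Section~\ref{Sec:Prelim}, everything used for the two theorems is proved below.

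In Section~\ref{Sec:Model}, we state the model and write the Caputo derivative in Volterra form. In Section~\ref{Sec:Prelim}, we prove four short lemmata. In Section~\ref{Sec:Analysis}, we treat positive mobilities, then spatial regularity and the entropy estimate, and finally degenerate mobilities. Our hypotheses are slightly weaker than those of \cite{FRW}, and we obtain continuity in time for all $\alpha$ rather than for $\alpha>\frac12$. The statements in \cite{FRW} need correction in two places, namely the right-hand side of the energy inequality and a sign in the flux identity. This is explained in Remarks~\ref{Rk:Energy} and~\ref{Rk:Flux}.

\section{The Time-Fractional Cahn--Hilliard Model}\label{Sec:Model}

Let $\alpha\in(0,1)$ and $\eps,T>0$, let $\Omega\subset\R^d$ be a bounded $C^{1,1}$-domain with outer normal $n_\Omega$, and put $\OT=(0,T)\times\Omega$. We study the system
\begin{equation}\label{Eq:CH}
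\pta\phi=\dv(m(\phi)\nabla\mu)+f,\qquad \mu=\Psi'(\phi)-\eps^2\Delta\phi\qquad\text{in }\OT,
\end{equation}
with initial value $\phi_0$ and homogeneous Neumann conditions for $\phi$ and $\mu$. A derivation is given in \cite[Section 2]{FRW}.

We write $V=H^1(\Omega)$ and $H=L^2(\Omega)$. For $\beta>0$, let $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ if $t>0$ and $g_\beta(t)=0$ otherwise, and let $(g*h)(t)=\int_0^tg(t-s)h(s)\dd s$. As in \cite{FRW}, a function $\phi\in L^2(0,T;V')$ belongs to $H^\alpha(0,T;V')$ with initial value $\phi_0$ if $g_{1-\alpha}*(\phi-\phi_0)$ lies in $H^1(0,T;V')$ and vanishes at $t=0$. The derivative of this function is $\pta\phi$. Since $g_\alpha*g_{1-\alpha}=1$, convolution with $g_{1-\alpha}$ is injective, and the definition is equivalent to
\begin{equation}\label{Eq:Volterra}
\phi=\phi_0+g_\alpha*F\qquad\text{with }F=\pta\phi\in L^2(0,T;V').
\end{equation}
We work with \eqref{Eq:Volterra} throughout.

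\section{Analytical Preliminaries}\label{Sec:Prelim}

We denote the product and the norm of $H$ and $H^d$ by $(\cdot,\cdot)$ and $\|\cdot\|$, the duality between $V'$ and $V$ by $\langle\cdot,\cdot\rangle$, and the mean of $u$ over $\Omega$ by $\ov u$. For $u\in V$, the statement $\Delta u\in H$ means that $(\nabla u,\nabla\zeta)=-(\Delta u,\zeta)$ for all $\zeta\in V$. We use the Poincar\'e inequality, the theorems of Rellich, Lax--Milgram and Arzel\`a--Ascoli, and the following two facts.
\begin{enumerate}[label=(S\arabic*)]
\item If $u\in V$, then $\nabla u=0$ a.e.\ on the preimage under $u$ of any null set. If $G:\R\to\R$ is Lipschitz, then $G(u)\in V$ and $\nabla G(u)=G'(u)\nabla u$, see \cite{MM72}.
\item If $u\in V$ and $\Delta u\in H$, then $u\in H^2(\Omega)$, $\nabla u\cdot n_\Omega=0$, and $\|u\|_{H^2(\Omega)}\le C(\|u\|+\|\Delta u\|)$, see \cite[Section 2.4]{Grisvard}.
\end{enumerate}
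Since $g_\alpha$ decreases on $(0,\infty)$, every measurable $h\ge0$ on $(0,T)$ satisfies
\begin{equation}\label{Eq:Kernel}
g_\alpha(T)\int_0^th\dd s\le(g_\alpha*h)(t)\le g_{1+\alpha}(\sigma)\|h\|_{L^\infty(0,T)}+g_\alpha(\sigma)\|h\|_{L^1(0,T)}\qquad\text{for all }\sigma>0.
\end{equation}

For $N\in\mathbb N$, let $\tau=T/N$ and $t_n=n\tau$. Given values $h_1,\dots,h_N$, we denote by $h_\tau$ the step function that equals $h_n$ on $(t_{n-1},t_n]$. Then
\[
(g_\alpha*h_\tau)(t_n)=\sum_{j=1}^na_{n-j}h_j,\qquad\text{where }a_j=\int_0^\tau g_\alpha(t_j+s)\dd s.
\]
If $h_\tau\ge0$ and $t\in(t_{n-1},t_n]$, then splitting the integrals at $t_{n-1}$ gives
\begin{equation}\label{Eq:Nodes}
(g_\alpha*h_\tau)(t_n)\le a_0h_n+(g_\alpha*h_\tau)(t),\qquad
(g_\alpha*h_\tau)(t)\le(g_\alpha*h_\tau)(t_{n-1})+(g_\alpha*h_\tau)(t_n).
\end{equation}

The first lemma takes the place of the chain rule.

\begin{lemma}[Jensen inequality, cf.\ \cite{Kaluza,LL19,LS}]\label{Lem:Jensen}
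Let $X$ be a Hilbert space, $G:X\to(-\infty,\infty]$ convex, and $G(u_0)<\infty$. Let $F_1,\dots,F_N\in X$ and $u_n=u_0+(g_\alpha*F_\tau)(t_n)$. If $\xi_n$ is a subgradient of $G$ at $u_n$ for $1\le n\le N$, then
\[
G(u_n)\le y_n:=G(u_0)+\big(g_\alpha*(F_\tau,\xi_\tau)_X\big)(t_n).
\]
\end{lemma}

\begin{proof}
The $a_j$ are positive and decreasing. Moreover, $g_\alpha(t)^2\le g_\alpha(t-\tau)g_\alpha(t+\tau)$ for $t>\tau$, so the Cauchy--Schwarz inequality shows that the ratios $a_{j+1}/a_j$ are nondecreasing. Define $p_1,p_2,\dots$ recursively by $a_n=\sum_{i=1}^np_ia_{n-i}$. Then $p_1>0$, and $a_{n+1}-\kappa a_n=0$ with $\kappa=a_{n+1}/a_n$ reads
\[
p_{n+1}a_0=\sum_{i=1}^np_i(\kappa a_{n-i}-a_{n+1-i}).
\]
By induction, all $p_i$ are nonnegative. Since $a_{n-i}\ge a_n$, the recursion also gives $\sum_{i=1}^np_i\le1$. Inserting it into the definition of $u_n$ and exchanging the sums, we obtain
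\[
u_n-a_0F_n=\Big(1-\sum_{i=1}^{n-1}p_i\Big)u_0+\sum_{i=1}^{n-1}p_iu_{n-i}.
\]
The same identity holds with $y_n$ and $(F_n,\xi_n)_X$ in place of $u_n$ and $F_n$. If the claim holds up to $n-1$, then convexity yields
\[
G(u_n)-a_0(F_n,\xi_n)_X\le G(u_n-a_0F_n)\le\Big(1-\sum_{i=1}^{n-1}p_i\Big)y_0+\sum_{i=1}^{n-1}p_iy_{n-i}=y_n-a_0(F_n,\xi_n)_X.\qedhere
\]
\end{proof}

The following known inequality, cf.\ \cite{VZ}, is needed only for uniqueness and continuous dependence.

\begin{corollary}\label{Cor:Square}
If $F\in L^2(0,T;X)$ and $u=u_0+g_\alpha*F$, then $\|u\|_X^2\le\|u_0\|_X^2+2g_\alpha*(F,u)_X$ a.e.\ in $(0,T)$.
\end{corollary}

\begin{proof}
Both sides are continuous maps of $F\in L^2(0,T;X)$ into $L^1(0,T)$. We may thus assume that $F$ is a step function on a dyadic grid, in which case both sides are continuous in $t$. Apply Lemma~\ref{Lem:Jensen} to $G=\frac12\|\cdot\|_X^2$ on all finer dyadic grids. Then $\xi_n=u(t_n)$ and $\xi_\tau\to u$ uniformly. This proves the claim at all dyadic points, and hence everywhere.
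\end{proof}

\begin{lemma}[Gr\"onwall inequality]\label{Lem:Gronwall}
Let $A\ge0$, $K>0$ and $0\le e\in L^\infty(0,T)$. If $e\le A+Kg_\alpha*e$ a.e., then $e\le2A\exp(\gamma T)$ a.e., where $\gamma=(2K)^{1/\alpha}$.
\end{lemma}

\begin{proof}
We use Bielecki's weight \cite{Bielecki}. Since $\int_0^\infty g_\alpha(s)\exp(-\gamma s)\dd s=\gamma^{-\alpha}$, the essential supremum $S$ of $\exp(-\gamma t)e(t)$ satisfies $S\le A+S/2$.
\end{proof}

The next lemma provides all the compactness that we need.

\begin{lemma}[Compactness]\label{Lem:Compact}
Let $\phi_0\in V$ and $u_k=\phi_0+g_\alpha*F_k$, where $(g_\alpha*\|F_k\|_{V'}^2)(t)\le R^2$ for all $k$ and all $t\in[0,T]$. Then
\begin{equation}\label{Eq:Holder}
\|u_k(t)-u_k(s)\|_{V'}^2\le4R^2g_{1+\alpha}(t-s)\qquad\text{for }0\le s<t\le T.
\end{equation}
Suppose further that $\phi_k:[0,T]\to V$ are uniformly bounded, that $\sup_t\|\phi_k(t)-u_k(t)\|_{V'}\to0$, and that $\Delta\phi_k$ is bounded in $L^2(\OT)$. Then there is
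\[
\phi\in H^\alpha(0,T;V')\cap L^\infty(0,T;V)\cap C^{0,\alpha/4}([0,T];H)
\]
with initial value $\phi(0)=\phi_0$ such that, along a subsequence,
\[
\begin{aligned}
\phi_k&\to\phi&&\text{uniformly in $H$, strongly in $L^2(0,T;V)$, and a.e.\ in $\OT$},\\
F_k&\weak\pta\phi&&\text{in }L^2(0,T;V'),\\
\Delta\phi_k&\weak\Delta\phi&&\text{in }L^2(\OT).
\end{aligned}
\]
\end{lemma}

\begin{proof}
The function $\omega(r)=|g_\alpha(t-r)-g_\alpha(s-r)|$ satisfies
\[
\int_0^t\omega\dd r=2g_{1+\alpha}(t-s)+g_{1+\alpha}(s)-g_{1+\alpha}(t)\le2g_{1+\alpha}(t-s),\qquad\int_0^t\omega\|F_k\|_{V'}^2\dd r\le2R^2.
\]
The Cauchy--Schwarz inequality now gives \eqref{Eq:Holder}. For each $t$, the sequence $\phi_k(t)$ is relatively compact in $V'$, and hence so is $u_k(t)$. By the Arzel\`a--Ascoli theorem, subsequences of $u_k$ and $\phi_k$ converge uniformly in $V'$ to some $\phi$ with $\phi(0)=\phi_0$. This limit is bounded in $V$ and satisfies \eqref{Eq:Holder}. The inequality $\|v\|^2\le\|v\|_V\|v\|_{V'}$ yields uniform convergence and H\"older continuity in $H$.

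By \eqref{Eq:Kernel}, we may assume that $F_k\weak F$ in $L^2(0,T;V')$. Then $\phi=\phi_0+g_\alpha*F$, which is \eqref{Eq:Volterra}. Finally, any weak limit of $\Delta\phi_k$ equals $\Delta\phi$, and
\[
\|\nabla(\phi_k-\phi)\|_{L^2(\OT)}^2=-(\Delta\phi_k-\Delta\phi,\phi_k-\phi)_{L^2(\OT)}\longrightarrow0.\qedhere
\]
\end{proof}

We close with a standard truncation argument.

\begin{lemma}\label{Lem:Elliptic}
Let $W\in C^1(\R)$ be convex, with $W'$ locally Lipschitz and $W'(0)=0$. Let $u\in V$ and $w\in H$ satisfy $W'(u)\in L^1(\Omega)$ and
\[
(W'(u),\zeta)+\eps^2(\nabla u,\nabla\zeta)=(w,\zeta)\qquad\text{for all }\zeta\in V\cap L^\infty(\Omega).
\]
Then $W'(u),\Delta u\in H$ and $w=W'(u)-\eps^2\Delta u$. Moreover,
\begin{equation}\label{Eq:Elliptic}
\|W'(u)\|^2+\eps^4\|\Delta u\|^2\le\|w\|^2,\qquad\eps^2\|\Delta u\|^2\le-(w,\Delta u).
\end{equation}
\end{lemma}

\begin{proof}
Let $T_k(x)=\max\{-k,\min\{x,k\}\}$ and $\zeta_k=W'(T_k(u))$. Since $\nabla u\cdot\nabla\zeta_k\ge0$, we have
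\[
\|\zeta_k\|^2\le(W'(u),\zeta_k)\le(w,\zeta_k).
\]
Hence $\|\zeta_k\|\le\|w\|$, and $k\to\infty$ gives $W'(u)\in H$ and $\|W'(u)\|^2\le(w,W'(u))$. By density, the equation holds for all $\zeta\in V$, that is, $w=W'(u)-\eps^2\Delta u$. The last inequality therefore says $(W'(u),\Delta u)\le0$, which implies \eqref{Eq:Elliptic}.
\end{proof}

\section{Analysis: Positive and Degenerate Mobilities}\label{Sec:Analysis}

Unless stated otherwise, constants $C$ depend only on $\Omega,T,\alpha,\eps,m$ and $\Psi$.

\subsection{Positive mobility}

We begin with a mobility that is bounded away from zero.

\begin{assumption}\label{As:Pos}\leavevmode
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $f\in L^\infty(0,T;H)$, $\phi_0\in V$ and $\Psi(\phi_0)\in L^1(\Omega)$.
\item $m\in C^0(\R)$ and $0<M_0\le m\le M_\infty$.
\item $\Psi\in C^1(\R)$ is nonnegative, $\Psi'$ is locally Lipschitz, $\Psi'(0)=0$, and $|\Psi'|\le C_\Psi(1+\Psi)$. The function $W(x)=\Psi(x)+\frac\lambda2x^2$ is convex for some $\lambda>0$.
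\end{enumerate}
\end{assumption}

This covers \cite[Assumption 1]{FRW}, whether the class $C^{1,1}$ there is read locally or globally. It also covers the Landau potential $\frac14(1-x^2)^2$. A \emph{weak solution} of \eqref{Eq:CH} is a pair $\phi\in H^\alpha(0,T;V')\cap L^\infty(0,T;V)$, with initial value $\phi_0$, and $\mu\in L^2(0,T;V)$ such that
\begin{equation}\label{Eq:Weak}
\begin{aligned}
\langle\pta\phi,\xi\rangle+(m(\phi)\nabla\mu,\nabla\xi)&=(f,\xi),\\
(\Psi'(\phi),\zeta)+\eps^2(\nabla\phi,\nabla\zeta)&=(\mu,\zeta)
\end{aligned}
\end{equation}
for almost every $t$ and all $\xi,\zeta\in V$. We measure the data by
\[
D=\|\phi_0\|_V^2+\|\Psi(\phi_0)\|_{L^1(\Omega)}+\|f\|_{L^\infty(0,T;H)}^2.
\]

\begin{theorem}\label{Thm:Pos}
Under Assumption~\ref{As:Pos}, there is a weak solution $(\phi,\mu)$ of \eqref{Eq:CH} with
\[
\phi\in C^{0,\alpha/4}([0,T];H),\qquad\phi(0)=\phi_0,\qquad g_{1-\alpha}*\phi\in C^0([0,T];V),
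\]
which satisfies
\begin{equation}\label{Eq:Energy}
\|\phi\|_{L^\infty(0,T;V)}^2+\|\mu\|_{L^2(0,T;V)}^2+\|\sqrt{m(\phi)}\nabla\mu\|_{L^2(\OT)}^2+\|\Psi(\phi)\|_{L^\infty(0,T;L^1(\Omega))}\le CD.
\end{equation}
Here $C$ is independent of the data if $\Psi'$ is globally Lipschitz. Otherwise, it depends on them only through an upper bound for $D$. If $m$ is constant, then the weak solution is unique and depends continuously on $\phi_0$ and $f$, in the sense of \eqref{Eq:Stability} below.
\end{theorem}

\noindent\textit{Proof.} We use the convex energy
\[
E(u)=\int_\Omega W(u)\dd x+\frac{\eps^2}2\|\nabla u\|^2\quad\text{for }u\in V,\qquad E(u)=\infty\quad\text{for }u\in H\setminus V.
\]
It is comparable to $\|u\|_V^2+\|\Psi(u)\|_{L^1(\Omega)}$, with constants that depend only on $\lambda$ and $\eps$. We set $\theta=0$ if $\Psi'$ is globally Lipschitz, and $\theta=1$ otherwise. Treating $|x|\le1$ and $|x|>1$ separately, we infer from (A3) that
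\begin{equation}\label{Eq:Growth}
|W'(x)|\le C(|x|+\theta\Psi(x))\qquad\text{for all }x\in\R.
\end{equation}

\subsubsection*{Discrete approximation}
Let $f_n$ be the average of $f$ over $(t_{n-1},t_n)$. For $n=1,\dots,N$, we put $m_n=m(\phi_{n-1})$ and look for $\phi_n,\mu_n\in V$ and $F_n\in H$ with $E(\phi_n)<\infty$ and
\begin{subequations}\label{Eq:Scheme}
\begin{align}
\phi_n&=\phi_0+(g_\alpha*F_\tau)(t_n),\label{Eq:SchemeA}\\
(F_n,\xi)&=-(m_n\nabla\mu_n,\nabla\xi)+(f_n,\xi)\qquad\text{for all }\xi\in V,\label{Eq:SchemeB}\\
\mu_n&=\Psi'(\phi_n)-\eps^2\Delta\phi_n\qquad\text{in }H.\label{Eq:SchemeC}
\end{align}
\end{subequations}
Assume that the earlier steps are done, and let $r=\phi_0+\sum_{j<n}a_{n-j}F_j+a_0f_n$. For $v\in H$ with mean zero, let $Sv\in V$ be the solution with mean zero of $(m_n\nabla Sv,\nabla\xi)=(v,\xi)$, $\xi\in V$. The operator $S$ is bounded, symmetric and nonnegative. Consider
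\[
\int_\Omega\Psi(u)\dd x+\frac{\eps^2}2\|\nabla u\|^2+\frac1{2a_0}(u-r,S(u-r))\qquad\text{on }\{u\in V:\ov u=\ov r\}.
\]
This functional is finite at the constant $\ov r$ and coercive by the Poincar\'e inequality. It is weakly lower semicontinuous by Rellich's theorem and Fatou's lemma. Hence it has a minimizer $\phi_n$. We set
\[
F_n=f_n+a_0^{-1}(\phi_n-r),\qquad\mu_n=\ov{\Psi'(\phi_n)}-a_0^{-1}S(\phi_n-r),
\]
so that \eqref{Eq:SchemeA} and \eqref{Eq:SchemeB} hold. By (A3), the function $\log(1+\Psi)$ is $C_\Psi$-Lipschitz, and thus
\[
|\Psi'(x+y)|\le C_\Psi\exp(C_\Psi|y|)(1+\Psi(x)).
\]
We may therefore differentiate the functional at $\phi_n$ in any direction $\zeta\in V\cap L^\infty(\Omega)$ with mean zero. This gives
\[
(\Psi'(\phi_n),\zeta)+\eps^2(\nabla\phi_n,\nabla\zeta)=(\mu_n,\zeta),
\]
and the same holds for $\zeta=1$ by the definition of $\mu_n$. Lemma~\ref{Lem:Elliptic}, applied with $w_n:=\mu_n+\lambda\phi_n$, yields \eqref{Eq:SchemeC}. In particular, $w_n=W'(\phi_n)-\eps^2\Delta\phi_n$ is a subgradient of $E$ at $\phi_n$.

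\subsubsection*{Energy estimates}
Let $e_n=E(\phi_n)$ and $q_n=(m_n\nabla\mu_n,\nabla\mu_n)$. The mean of $w_n$ is that of $W'(\phi_n)$, so \eqref{Eq:Growth} and the Poincar\'e inequality give
\begin{equation}\label{Eq:Mu}
\|w_n\|_V+\|\mu_n\|_V\le C\big(q_n^{1/2}+e_n^{1/2}+\theta e_n\big).
\end{equation}
We test \eqref{Eq:SchemeB} with $w_n$ and use Young's inequality:
\begin{equation}\label{Eq:Test}
(F_n,w_n)\le-\tfrac34q_n+\lambda^2M_\infty\|\nabla\phi_n\|^2+\|f_n\|\|w_n\|\le-\tfrac12q_n+Ke_n+C\|f_n\|^2.
\end{equation}
Here $K=C(1+\theta\|f\|_{L^\infty(0,T;H)})$, and for $f=0$ we can take $K=2\lambda^2M_\infty/\eps^2$. With $A=E(\phi_0)+C\|f\|_{L^\infty(0,T;H)}^2$, Lemma~\ref{Lem:Jensen} yields
\begin{equation}\label{Eq:Discrete}
e_n+\tfrac12(g_\alpha*q_\tau)(t_n)\le A+K(g_\alpha*e_\tau)(t_n).
\end{equation}
Let $\tau$ be so small that $Ka_0\le\frac12$. The first inequality in \eqref{Eq:Nodes} then gives $e_\tau\le2A+2Kg_\alpha*e_\tau$, and Lemma~\ref{Lem:Gronwall} bounds $e_\tau$. Returning to \eqref{Eq:Discrete} and using the second inequality in \eqref{Eq:Nodes}, we find
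\begin{equation}\label{Eq:Bound}
e_\tau(t)+(g_\alpha*q_\tau)(t)\le C_KA\qquad\text{for all }t\in(0,T],
\end{equation}
where $C_K$ depends only on $K$, $\alpha$ and $T$. By \eqref{Eq:Kernel}, \eqref{Eq:Mu} and \eqref{Eq:Elliptic}, it follows that
\begin{equation}\label{Eq:Bound2}
\|\mu_\tau\|_{L^2(0,T;V)}^2+\|\Psi'(\phi_\tau)\|_{L^2(\OT)}^2+\|\Delta\phi_\tau\|_{L^2(\OT)}^2\le C\big(C_KA+\theta C_K^2A^2\big).
\end{equation}

\subsubsection*{Limit process}
We have $\|F_n\|_{V'}\le(M_\infty q_n)^{1/2}+\|f_n\|$, so $g_\alpha*\|F_\tau\|_{V'}^2$ is uniformly bounded. Put $\phi_\tau(t)=\phi_0$ for $t\le0$. The functions $\phi_\tau$ and $\phi_0+g_\alpha*F_\tau$ agree at the nodes, so by \eqref{Eq:Holder} their distance in $V'$ is $O(\tau^{\alpha/2})$. Thus Lemma~\ref{Lem:Compact} applies and provides a limit $\phi$ with the stated continuity and initial value. The function $g_{1-\alpha}*\phi$ is continuous in $V$, because $\phi$ is bounded in $V$ and $g_{1-\alpha}$ is integrable.

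Since $\phi$ is continuous in $H$, the shifted functions $\phi_\tau(\cdot-\tau)$ also converge to $\phi$ uniformly in $H$. Along a further subsequence,
\[
m_\tau\to m(\phi)\ \text{boundedly a.e.},\qquad\mu_\tau\weak\mu\ \text{in }L^2(0,T;V),\qquad\Psi'(\phi_\tau)\weak\Psi'(\phi)\ \text{in }L^2(\OT).
\]
The last limit is identified by the a.e.\ convergence of $\phi_\tau$. Moreover, $f_\tau\to f$ in $L^2(\OT)$. We test \eqref{Eq:SchemeB} and \eqref{Eq:SchemeC} with functions in $L^2(0,T;V)$ and let $\tau\to0$, which gives \eqref{Eq:Weak}.

\subsubsection*{Energy inequality}
We have $\sqrt{m_\tau}\nabla\mu_\tau\weak\sqrt{m(\phi)}\nabla\mu$ in $L^2(\OT)^d$. For fixed $t$, the functional $z\mapsto(g_\alpha*\|z\|^2)(t)$ on this space is convex and, by Fatou's lemma, lower semicontinuous. The same is true of $E$ on $H$. Hence \eqref{Eq:Bound} passes to the limit:
\begin{equation}\label{Eq:Limit}
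E(\phi(t))+\big(g_\alpha*\|\sqrt{m(\phi)}\nabla\mu\|^2\big)(t)\le C_KA\qquad\text{for all }t\in[0,T].
\end{equation}
So does \eqref{Eq:Bound2}. Together with \eqref{Eq:Kernel} and $A\le CD$, this proves \eqref{Eq:Energy}.

\subsubsection*{Uniqueness}
Let $m=M$ be constant, and let $(\phi_i,\mu_i)$ be weak solutions with data $(\phi_{i,0},f_i)$, $i=1,2$. For the rest of the proof, $\phi,\mu,\phi_0,f$ denote the differences. We set
\[
\rho^2=\|\phi_0\|_{V'}^2+\sup_{t\in[0,T]}\big(g_\alpha*\|f\|_{V'}^2\big)(t).
\]
Testing with $\xi=1$ gives $\ov\phi=\ov{\phi_0}+g_\alpha*\ov f$, and hence $|\ov\phi|\le C\rho$.

Let $X=\{v\in V':\langle v,1\rangle=0\}$, and let $\mathcal N$ be the inverse of the Neumann operator $-\Delta$ from $X$ to the functions in $V$ with mean zero. The product $(v,z)_X=\langle v,\mathcal Nz\rangle$ induces a norm equivalent to that of $V'$. The function $v=\phi-\ov\phi$ satisfies $\pta v=\pta\phi-\ov f\in L^2(0,T;X)$. We test \eqref{Eq:Weak} with $\xi=\mathcal Nv$ and $\zeta=\phi$, and use the monotonicity of $W'$:
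\[
(\pta v,v)_X=-M(\mu,v)+(f,\mathcal Nv)\le-M\eps^2\|\nabla\phi\|^2+M\lambda\|\phi\|^2+M|\Omega|\,\ov\mu\,\ov\phi+C\|f\|_{V'}\|v\|_X.
\]
Here $\|\phi\|^2=\|v\|^2+|\Omega|\,\ov\phi^2$ and $\|v\|^2\le\|v\|_X\|\nabla\phi\|$. Young's inequality and Corollary~\ref{Cor:Square} therefore give
\begin{equation}\label{Eq:Difference}
\|v\|_X^2+M\eps^2g_\alpha*\|\nabla\phi\|^2\le C\rho^2+Cg_\alpha*\big(\|v\|_X^2+|\ov\mu\,\ov\phi|\big).
\end{equation}
If the data coincide, then $\rho=0$ and $\ov\phi=0$, and Lemma~\ref{Lem:Gronwall} shows $v=0$. Thus $\phi=0$, and $\mu=0$ by \eqref{Eq:Weak}.

\subsubsection*{Continuous dependence}
By uniqueness, both solutions satisfy \eqref{Eq:Energy}. Hence $\ov{\mu_i}=\ov{\Psi'(\phi_i)}$ is bounded in $L^\infty(0,T)$ by (A3). Applying Lemma~\ref{Lem:Gronwall} to \eqref{Eq:Difference}, we obtain
\begin{equation}\label{Eq:Stability}
\|\phi(t)\|_{V'}^2+\big(g_\alpha*\|\nabla\phi\|^2\big)(t)\le C\big(\rho^2+\|\ov\phi\|_{L^\infty(0,T)}\big)\le C(\rho^2+\rho)\qquad\text{for a.e.\ }t,
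\end{equation}
where $C$ depends on an upper bound for the two values of $D$. If the data have equal means, then $\ov\phi=0$, and the dependence is Lipschitz with a constant independent of the data. By \eqref{Eq:Kernel}, $\rho\to0$ whenever $\phi_0\to0$ in $V'$ and $f\to0$ in $L^2(\OT)$ while $f$ stays bounded in $L^\infty(0,T;H)$.\qed

\begin{remark}\label{Rk:Energy}
The energy inequality in \cite[Theorem 1]{FRW} is printed with $\|f\|_{L^2(\OT)}$, whereas the Galerkin estimate in its proof contains $\|f\|_{L^\infty(0,T;H)}$, as \eqref{Eq:Energy} does. The printed form is false for $\alpha<\frac23$. Take $\Psi=0$, $m=\eps=1$, $\phi_0=0$, and a normalized Neumann eigenfunction $h$ with large eigenvalue $\Lambda$. With $\sigma=\Lambda^{-2/\alpha}$, the function $\phi=(t-T+\sigma)_+^\alpha h$ solves \eqref{Eq:CH} for an $f$ that vanishes for $t<T-\sigma$ and satisfies $\|f(t)\|\le2$. Thus $\|f\|_{L^2(\OT)}^2\le4\sigma$, while $\|\nabla\phi(T)\|^2=\sigma^{3\alpha/2}$. For the Landau potential, the dependence of $C$ on $D$ is also unavoidable, as the constant solutions $\phi=c$, $\mu=c^3-c$ show for $c\to\infty$.

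If $\alpha>\frac23$ and $\Psi'$ is globally Lipschitz, then our proof does give the printed form. Indeed, $\|w_n\|_{V'}\le Ce_n^{1/2}$ in this case, so interpolation with \eqref{Eq:Mu} allows us to replace $\|f_n\|^2$ by $\|f_n\|^{4/3}e_n^{1/3}$ in \eqref{Eq:Test}. Since $g_\alpha\in L^3(0,T)$, the bound \eqref{Eq:Bound} holds with $A=E(\phi_0)+C\|f\|_{L^2(\OT)}^{4/3}\max_ne_n^{1/3}$. Young's inequality then gives $A\le C(E(\phi_0)+\|f\|_{L^2(\OT)}^2)$. We make no claim about the printed form for $\alpha=\frac23$.
\end{remark}

\subsection{Spatial regularity and entropy}

The next estimate does not involve the lower bound $M_0$, and so it survives the degeneration of the mobility. The entropy $\Phi$ is defined by
\begin{equation}\label{Eq:Entropy}
\Phi''=1/m,\qquad\Phi(0)=\Phi'(0)=0.
\end{equation}

\begin{theorem}\label{Thm:Reg}
The solution constructed in Theorem~\ref{Thm:Pos} satisfies $\phi\in L^2(0,T;H^2(\Omega))$ and $\mu=\Psi'(\phi)-\eps^2\Delta\phi$ a.e.\ in $\OT$. If $f=0$, then for all $t\in[0,T]$
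\begin{equation}\label{Eq:Uniform}
\begin{aligned}
&\|\phi(t)\|_V^2+\big(g_\alpha*\|m(\phi)\nabla\mu\|^2\big)(t)+\|\Phi(\phi(t))\|_{L^1(\Omega)}+\|\Delta\phi\|_{L^2(\OT)}^2\\
&\qquad\le C_*\big(\|\phi_0\|_V^2+\|\Psi(\phi_0)\|_{L^1(\Omega)}+\|\Phi(\phi_0)\|_{L^1(\Omega)}\big),
\end{aligned}
\end{equation}
where $C_*$ depends only on $\alpha,T,\eps,\lambda$ and $M_\infty$.
\end{theorem}

\begin{proof}
Lemma~\ref{Lem:Compact} gave $\Delta\phi\in L^2(\OT)$, so the first claim follows from (S2) and \eqref{Eq:Weak}. Let $f=0$. The first two terms in \eqref{Eq:Uniform} are bounded by \eqref{Eq:Limit}, with $A=E(\phi_0)$ and $K=2\lambda^2M_\infty/\eps^2$. For the other two, we test \eqref{Eq:SchemeB} with $\Phi'(\phi_n)\in V$. With $z_n=\|(1-m_n/m(\phi_n))\nabla\phi_n\|$, we obtain
\[
(F_n,\Phi'(\phi_n))\le-(\nabla\mu_n,\nabla\phi_n)+\|\nabla\mu_n\|z_n\le-\eps^2\|\Delta\phi_n\|^2+\lambda\|\nabla\phi_n\|^2+\|\nabla\mu_n\|z_n,
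\]
where we used $\mu_n=w_n-\lambda\phi_n$ and \eqref{Eq:Elliptic}. Lemma~\ref{Lem:Jensen} for the convex functional $u\mapsto\int_\Omega\Phi(u)\dd x$ on $H$, together with \eqref{Eq:Kernel} and \eqref{Eq:Bound}, gives
\[
\|\Phi(\phi_n)\|_{L^1(\Omega)}+\eps^2g_\alpha(T)\int_0^{t_n}\|\Delta\phi_\tau\|^2\dd s\le\|\Phi(\phi_0)\|_{L^1(\Omega)}+C_*E(\phi_0)+\big(g_\alpha*(\|\nabla\mu_\tau\|z_\tau)\big)(t_n).
\]
The ratio $m_\tau/m(\phi_\tau)$ tends to $1$ boundedly a.e., and $\nabla\phi_\tau\to\nabla\phi$ in $L^2(\OT)^d$. Hence $z_\tau\to0$ in $L^2(0,T)$. As $z_\tau$ is bounded in $L^\infty(0,T)$, inequality \eqref{Eq:Kernel} shows that $g_\alpha*z_\tau^2\to0$ uniformly. By \eqref{Eq:Bound} and the Cauchy--Schwarz inequality, the last term above therefore tends to zero uniformly in $n$. Lower semicontinuity yields \eqref{Eq:Uniform}.
\end{proof}

\begin{remark}
The further regularity in \cite[Theorem 2]{FRW} is an elliptic consequence, and we do not need it. Under the growth condition on $\Psi''$ assumed there, the H\"older and Sobolev inequalities give $\Psi'(\phi)\in L^2(0,T;V)$, and hence $\Delta\phi\in L^2(0,T;V)$. Thus $\phi\in L^2(0,T;H^3(\Omega))$ whenever the Neumann problem on $\Omega$ is $H^3$-regular.
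\end{remark}

\subsection{Degenerate mobility}

We now let the mobility vanish at the pure phases. The entropy $\Phi$ is defined on $(-1,1)$ by \eqref{Eq:Entropy}, and at $\pm1$ by its limits in $[0,\infty]$. As in the weak formulation of \cite[Theorem 3]{FRW}, there is no source term.

\begin{assumption}\label{As:Deg}\leavevmode
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $\phi_0\in V$, $|\phi_0|\le1$ a.e., and $\Phi(\phi_0)\in L^1(\Omega)$.
\item $m\in W^{1,\infty}(-1,1)$, $m>0$ in $(-1,1)$, and $m(\pm1)=0$.
\item $\Psi\in C^2(-1,1)$, $\Psi''\ge-\lambda$ for some $\lambda>0$, and $b:=m\Psi''$ is bounded.
\end{enumerate}
\end{assumption}

These conditions follow from \cite[Assumption 2]{FRW}. For $m(x)=(1-x^2)^\nu$ with $\nu\ge1$, they include the Flory--Huggins and double-obstacle potentials. We extend $m$ and $b$ by zero outside $(-1,1)$.

\begin{theorem}\label{Thm:Deg}
Under Assumption~\ref{As:Deg}, there exist $J\in L^2(\OT)^d$ and
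\[
\phi\in H^\alpha(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega))\cap C^{0,\alpha/4}([0,T];H),
\]
with initial value $\phi(0)=\phi_0$ and $|\phi|\le1$ a.e.\ in $\OT$, such that
\begin{subequations}
\begin{align}
\int_0^T\langle\pta\phi,\xi\rangle\dd t&=(J,\nabla\xi)_{L^2(\OT)},\label{Eq:DegA}\\
(J,\varphi)_{L^2(\OT)}&=-\eps^2(\Delta\phi,\dv(m(\phi)\varphi))_{L^2(\OT)}-(b(\phi)\nabla\phi,\varphi)_{L^2(\OT)}\label{Eq:DegB}
\end{align}
\end{subequations}
for all $\xi\in L^2(0,T;V)$ and all $\varphi\in L^2(0,T;V^d)\cap L^\infty(\OT)^d$ with $\varphi\cdot n_\Omega=0$ on $(0,T)\times\partial\Omega$.
\end{theorem}

\noindent\textit{Proof.} We approximate by positive mobilities and use Lemma~\ref{Lem:Compact} a second time.

\subsubsection*{Regularization}
For $\delta\in(0,1)$, we define on $\R$
\[
m_\delta=m+\delta,\qquad\Psi_\delta''=\frac{b+\delta}{m+\delta},\qquad\Psi_\delta'(0)=0,\qquad\Psi_\delta(0)=c:=\frac{\lambda+\lambda^2}2.
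\]
The function $\Psi_\delta''$ is bounded, is at least $-\lambda$, and equals $1$ outside $(-1,1)$. Hence $\Psi_\delta\ge c-\frac\lambda2$ on $[-1,1]$, and $\Psi_\delta(x)\ge c-\frac\lambda2-\lambda y+\frac12y^2\ge0$ for $|x|=1+y>1$. As $\Psi_\delta$ grows quadratically and $\Psi_\delta'$ linearly, (A2) and (A3) hold, with $\lambda$ and $M_\infty=1+\max m$ independent of $\delta$. Let $\Phi_\delta$ be the entropy of $m_\delta$. Comparing second derivatives gives
\[
\Phi_\delta\le\Phi\ \text{on }[-1,1],\qquad\Psi_\delta\le c+(1+\|b\|_{L^\infty})\Phi_\delta,\qquad(|x|-1)_+^2\le2\delta\,\Phi_\delta(x).
\]
Let $(\phi_\delta,\mu_\delta)$ be the solution from Theorem~\ref{Thm:Pos} for $m_\delta$, $\Psi_\delta$, $\phi_0$ and $f=0$, and put $J_\delta=-m_\delta(\phi_\delta)\nabla\mu_\delta$. By (B1) and the first two comparisons, the right-hand side of \eqref{Eq:Uniform} is bounded uniformly in $\delta$.

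\subsubsection*{Limit process}
Since $\|\pta\phi_\delta\|_{V'}\le\|J_\delta\|$, Lemma~\ref{Lem:Compact} applies to $u_k=\phi_k=\phi_{\delta_k}$ for a sequence $\delta_k\to0$. By (S2), its limit $\phi$ has the stated regularity. By \eqref{Eq:Kernel}, we may also assume that $J_\delta\weak J$ in $L^2(\OT)^d$, and \eqref{Eq:DegA} follows. The third comparison gives $\|(|\phi_\delta(t)|-1)_+\|^2\le C\delta$, so $|\phi|\le1$.

\subsubsection*{Identification of the flux}
We have $m_\delta(\phi_\delta)\nabla\Psi_\delta'(\phi_\delta)=(b(\phi_\delta)+\delta)\nabla\phi_\delta$ by (S1). Moreover, $\eps^2\Delta\phi_\delta=\Psi_\delta'(\phi_\delta)-\mu_\delta$ lies in $L^2(0,T;V)$. Integration by parts gives
\begin{equation}\label{Eq:FluxDelta}
(J_\delta,\varphi)_{L^2(\OT)}=-\eps^2(\Delta\phi_\delta,\dv(m_\delta(\phi_\delta)\varphi))_{L^2(\OT)}-((b(\phi_\delta)+\delta)\nabla\phi_\delta,\varphi)_{L^2(\OT)}.
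\end{equation}
Let $h$ be a bounded Borel function with primitive $G$. Then $G(\phi_\delta)$ is bounded in $L^2(0,T;V)$ and tends to $G(\phi)$ in $L^2(\OT)$. Thus, by (S1),
\[
h(\phi_\delta)\nabla\phi_\delta\weak h(\phi)\nabla\phi\qquad\text{in }L^2(\OT)^d.
\]
The choice $h=b$ settles the last term in \eqref{Eq:FluxDelta}. The choice $h=m'$ gives $\nabla m(\phi_\delta)\weak\nabla m(\phi)$. The choice $h=(m')^2$, together with the strong convergence of $\nabla\phi_\delta$, gives
\[
\|\nabla m(\phi_\delta)\|_{L^2(\OT)}^2=(m'(\phi_\delta)^2\nabla\phi_\delta,\nabla\phi_\delta)_{L^2(\OT)}\longrightarrow\|\nabla m(\phi)\|_{L^2(\OT)}^2.
\]
Hence $\nabla m(\phi_\delta)$ converges strongly, which is an instance of a theorem of Marcus and Mizel \cite{MM79}. It follows that
\[
\dv(m_\delta(\phi_\delta)\varphi)=\nabla m(\phi_\delta)\cdot\varphi+(m(\phi_\delta)+\delta)\dv\varphi\longrightarrow\dv(m(\phi)\varphi)\qquad\text{in }L^2(\OT).
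\]
Since $\Delta\phi_\delta\weak\Delta\phi$, equation \eqref{Eq:FluxDelta} passes to the limit and yields \eqref{Eq:DegB}.\qed

\begin{remark}\label{Rk:Flux}
In \cite[Theorem 3]{FRW}, the flux identity is written in the form
\begin{equation}\label{Eq:FluxFRW}
(J,\varphi)_{L^2(\OT)}=(\Psi'(\phi)-\eps^2\Delta\phi,\dv(m(\phi)\varphi))_{L^2(\OT)},
\end{equation}
but with a minus sign on the right. That sign is a misprint: the proof there arrives at the sign in \eqref{Eq:FluxFRW}. It also interprets the singular part of $\Psi'(\phi)$ by integration by parts, as in \eqref{Eq:DegB} and in \cite{EG}.

Our solution satisfies \eqref{Eq:FluxFRW} literally whenever the integral exists. Indeed, $\dv(m(\phi)\varphi)=0$ a.e.\ on $\{|\phi|=1\}$ by (S1), and for $0<k<1$ we have
\[
(\Psi'(T_k(\phi)),\dv(m(\phi)\varphi))_{L^2(\OT)}=-\int_{\{|\phi|<k\}}b(\phi)\nabla\phi\cdot\varphi\dd(t,x).
\]
The monotonicity of $\Psi'(x)+\lambda x$ gives $|\Psi'(T_k(\phi))|\le|\Psi'(\phi)|+C$ on $\{|\phi|<1\}$. Letting $k\to1$ by dominated convergence turns \eqref{Eq:DegB} into \eqref{Eq:FluxFRW}.
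\end{remark}

\begin{thebibliography}{99}

\bibitem{Akagi} {\sc G.~Akagi}, {\em Fractional flows driven by subdifferentials in Hilbert spaces}, Israel Journal of Mathematics, 234 (2019), pp.~809--862.

\bibitem{AN} {\sc G.~Akagi and Y.~Nakajima}, {\em Time-fractional gradient flows for nonconvex energies in Hilbert spaces}, arXiv:2501.08059 (2025).

\bibitem{BBG} {\sc J.~W. Barrett, J.~F. Blowey, and H.~Garcke}, {\em Finite element approximation of the Cahn--Hilliard equation with degenerate mobility}, SIAM Journal on Numerical Analysis, 37 (1999), pp.~286--318.

\bibitem{BF} {\sc F.~Bernis and A.~Friedman}, {\em Higher order nonlinear degenerate parabolic equations}, Journal of Differential Equations, 83 (1990), pp.~179--206.

\bibitem{Bielecki} {\sc A.~Bielecki}, {\em Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bulletin de l'Acad\'emie Polonaise des Sciences, Classe III, 4 (1956), pp.~261--264.

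\bibitem{BGI} {\sc M.~Bonforte, M.~Gualdani, and P.~Ibarrondo}, {\em Time-fractional porous medium type equations. Sharp time decay and regularization}, arXiv:2401.03234 (2024).

\bibitem{CH} {\sc J.~W. Cahn and J.~E. Hilliard}, {\em Free energy of a nonuniform system. I. Interfacial free energy}, The Journal of Chemical Physics, 28 (1958), pp.~258--267.

\bibitem{Daus} {\sc E.~S. Daus, M.~P. Gualdani, J.~Xu, N.~Zamponi, and X.~Zhang}, {\em Non-local porous media equations with fractional time derivative}, arXiv:2010.16332 (2020).

\bibitem{EG} {\sc C.~M. Elliott and H.~Garcke}, {\em On the Cahn--Hilliard equation with degenerate mobility}, SIAM Journal on Mathematical Analysis, 27 (1996), pp.~404--423.

\bibitem{Fritz} {\sc M.~Fritz}, {\em A semiconvex counterexample to energy monotonicity for time-fractional gradient flows}, arXiv:2608.01188 (2026).

\bibitem{FKW} {\sc M.~Fritz, U.~Khristenko, and B.~Wohlmuth}, {\em Equivalence between a time-fractional and an integer-order gradient flow: The memory effect reflected in the energy}, arXiv:2106.10985 (2021).

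\bibitem{FRW} {\sc M.~Fritz, M.~L. Rajendran, and B.~Wohlmuth}, {\em Time-fractional Cahn--Hilliard equation: Well-posedness, degeneracy, and numerical solutions}, arXiv:2104.03096 (2021). Numbering and quoted formulas refer to this preprint.

\bibitem{Grisvard} {\sc P.~Grisvard}, {\em Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{JK} {\sc Y.~Jeon and K.~Kwon}, {\em A structure-preserving finite volume scheme for the time-fractional Allen--Cahn equation with nondegenerate state-dependent mobility}, arXiv:2611.00837 (2026).

\bibitem{Kaluza} {\sc T.~Kaluza}, {\em \"Uber die Koeffizienten reziproker Potenzreihen}, Mathematische Zeitschrift, 28 (1928), pp.~161--170.

\bibitem{LL18} {\sc L.~Li and J.-G. Liu}, {\em Some compactness criteria for weak solutions of time fractional PDEs}, SIAM Journal on Mathematical Analysis, 50 (2018), pp.~3963--3995.

\bibitem{LL19} {\sc L.~Li and J.-G. Liu}, {\em A discretization of Caputo derivatives with application to time fractional SDEs and gradient flows}, SIAM Journal on Numerical Analysis, 57 (2019), pp.~2095--2120.

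\bibitem{LS} {\sc W.~Li and A.~J. Salgado}, {\em Time fractional gradient flows: Theory and numerics}, arXiv:2101.00541 (2021).

\bibitem{LMS} {\sc S.~Lisini, D.~Matthes, and G.~Savar\'e}, {\em Cahn--Hilliard and thin film equations with nonlinear mobility as gradient flows in weighted-Wasserstein metrics}, Journal of Differential Equations, 253 (2012), pp.~814--850.

\bibitem{MM72} {\sc M.~Marcus and V.~J. Mizel}, {\em Absolute continuity on tracks and mappings of Sobolev spaces}, Archive for Rational Mechanics and Analysis, 45 (1972), pp.~294--320.

\bibitem{MM79} {\sc M.~Marcus and V.~J. Mizel}, {\em Every superposition operator mapping one Sobolev space into another is continuous}, Journal of Functional Analysis, 33 (1979), pp.~217--229.

\bibitem{TYZ} {\sc T.~Tang, H.~Yu, and T.~Zhou}, {\em On energy dissipation theory and numerical stability for time-fractional phase-field equations}, SIAM Journal on Scientific Computing, 41 (2019), pp.~A3757--A3778.

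\bibitem{VZ} {\sc V.~Vergara and R.~Zacher}, {\em Lyapunov functions and convergence to steady state for differential equations of fractional order}, Mathematische Zeitschrift, 259 (2008), pp.~287--309.

\end{thebibliography}

\end{document}
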